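# Two-loop meson-cloud dressing of the magnetic moments of nucleons and hyperons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic moments of the baryon octet, including the $\Sigma^0\to\Lambda$ transition, and of constituent quarks are derived through order $m_q^{3/2}$ in three-flavor chiral perturbation theory. This is one order and one loop beyond existing calculations. When the one-loop graphs are written with physical masses and couplings, all two-loop graphs reduce to a product of two commutators times a single function, which is given in terms of complete elliptic integrals.

## 1 Introduction

The magnetic moments of the light baryons are among the most accurate probes of SU(3) breaking. The symmetry limit gives the Coleman–Glashow relations [1]. The cloud of pseudoscalar mesons corrects them by terms that are nonanalytic in the current quark masses $m_q$ [2].

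Faessler et al. [3] separated this cloud from the confinement dynamics. They dressed the current of a constituent quark at one loop, through chiral order $p^4$, and evaluated the dressed operator between three-quark states. In baryon chiral perturbation theory (ChPT) the same order was reached with heavy baryons [4], with infrared regularization [5] and in the extended on-mass-shell scheme [6]. Analyses with the decuplet and the $1/N_c$ expansion are also at one loop [7]. Two-loop studies exist for baryon masses [8,9,10] and for the two-flavor spectral functions of the nucleon form factors [11]. To our knowledge there is none for the octet magnetic moments.

We take up three questions:

i) What is the complete meson-cloud contribution at the next order, $p^5$, where two-loop graphs first appear?

ii) How do these graphs affect the Okubo relation [12], the only relation among the eight moments that is free of the tree-level constants through order $p^4$?

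iii) Can the cloud at this order still be represented by dressing one quark at a time?

Two earlier ideas guide the calculation. McGovern and Birse [8] found that the two-loop corrections to the two-flavor nucleon mass are absorbed by the physical pion mass and coupling, and they expected this to fail for unequal meson masses. The arrangement of meson loops into commutators is familiar from large-$N_c$ work [13].

Section 2 states and derives the master formula. Section 3 applies it to the octet, to quarks and to three-quark states. Section 4 collects the results.

## 2 Approach

We use the standard SU(3) chiral Lagrangian for a spin-1/2 multiplet $\psi$ [14], in the isospin limit. Its leading single-meson vertex is the pseudovector coupling $\bar\psi\gamma^\mu\gamma_5\,g^a\psi\,D_\mu\phi^a/F_\phi$. For quarks $g^a=g\lambda^a/2$. For the octet, written as a traceless matrix $\mathcal B$,

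$$g^a\mathcal B=\tfrac12\left(x\,\lambda^a\mathcal B+y\,\mathcal B\lambda^a\right)-\text{trace},\qquad x=D+F,\quad y=D-F. \tag{1}$$

Meson masses $M_a$ count as $p$, and mass differences within the multiplet as $p^2$. A graph with $L$ loops and baryonic and mesonic vertices of dimensions $d_B$ and $d_M$ has order $n=1+2L+\sum(d_B-1)+\sum(d_M-2)$. It contributes to a moment at order $M^{n-2}$. We use infrared regularization [15], whose chiral expansion is the heavy-baryon one.

In units of $e$, the moment between states 1 and 2 is

$$\mu_{21}=\frac{Q\,\delta_{21}}{2m_1}+\kappa_{21},\qquad \kappa_{21}=\frac{F_2(0)}{m_1+m_2},$$

where $Q$ is their charge. All masses are physical, and $m$ is the mean mass of the multiplet.

Let $g_{\beta1a}$ be the on-shell pseudoscalar coupling for $1\to\beta+a$, where the meson $a$ has charge $e_a$. We define the emission matrix $(h_a)_{\beta1}=g_{\beta1a}/(m_1+m_\beta)$, which equals $g_a/F_\phi$ at leading order. Lower meson indices refer to charge eigenstates and upper ones to the Hermitian basis. With $\lambda$ the renormalization scale, we write $\ell_a=\ln(M_a/\lambda)$.

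**The master formula** is, up to terms of order $m_q^2$ times logarithms,

$$\kappa=\kappa^{\rm tree}+\sum_a t_aM_a^2\ell_a+\kappa^{Q}+\kappa^{P}+\kappa^{X}+\kappa^{2L}. \tag{2}$$

Here $\kappa^{\rm tree}$ is the SU(3)-symmetric Pauli coupling $\kappa^0$ plus the counterterms linear in $m_q$. The constant matrices $t_a$ are the tadpole coefficients of the fourth-order calculation [3,4,6]. Neither changes at fifth order.

With $\delta_i=m_\beta-m_i$ and $\bar\delta=(\delta_1+\delta_2)/2$, the loops in which the photon couples to charges give

$$\begin{aligned}\kappa^Q_{21}=\sum_{a,\beta}(h_a^\dagger)_{2\beta}(h_a)_{\beta1}\Big\{&e_a\Big[-\frac{M_a}{8\pi}+\frac{\bar\delta\,\ell_a}{4\pi^2}+\frac{\delta_1^2+\delta_1\delta_2+\delta_2^2}{48\pi M_a}\Big]\\&-(e_a+Q)\frac{M_a^2\ell_a+\pi\bar\delta M_a}{4\pi^2m}+(e_a+4Q)\frac{3M_a^3}{64\pi m^2}\Big\}.\end{aligned}\tag{3}$$

The loops with a Pauli coupling give

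$$\begin{aligned}\kappa^P_{21}=&-\sum_{a,\beta,\beta'}(h_a^\dagger)_{2\beta'}\,\kappa^0_{\beta'\beta}\,(h_a)_{\beta1}\,W_a(m_\beta+m_{\beta'}-m_1-m_2)\\&-\frac32\,\kappa^0_{21}\sum_{i=1,2}\sum_{a,\beta}|(h_a)_{\beta i}|^2\,W_a(2\delta_i),\\ W_a(s)=&\ \frac1{8\pi^2}\Big[M_a^2\ell_a+\frac\pi2M_a\Big(s-\frac{M_a^2}{m}\Big)\Big].\end{aligned}\tag{4}$$

In a constant magnetic field $\vec B$, the third-order photoproduction counterterms change the static vertex $\sigma^ih^c$ of $D_i\phi^c$ by

$$eB_kX^{k,ic},\qquad X^{k,ic}=\delta^{ik}X_1^c+\epsilon^{ikl}\sigma^lX_2^c .$$

The flavor matrices $X_{1,2}^c$ are SU(3) covariant and independent of $m_q$. They contribute

$$\kappa^X=\sum_c\frac{M_c^3}{24\pi}\Big(\{h^c,X_1^c\}-2i[h^c,X_2^c]\Big). \tag{5}$$

The entire two-loop remainder is

$$\kappa^{2L}=\frac1{96\pi^3F_\phi^4}\sum_{a=\pi,K}\ \sum_{c=\pi,K,\eta}T_{ac}\,f_{ac},\qquad f_{ac}=\mathcal E(M_a,M_c)+M_c^3\,\ell_a , \tag{6}$$

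$$\sigma^kT_{ac}=-\frac i2\sum e_a\,\epsilon_{ijk}\,[\sigma^ig_a^\dagger,\sigma^lg^c]\,[\sigma^lg^c,\sigma^jg_a], \tag{7}$$

$$\mathcal E(M_a,M_c)=\frac{M_c^2(5M_a^2+3M_c^2)}{3M_>}\,\mathbf K-\frac{M_a^2+7M_c^2}{3}\,M_>\,\mathbf E . \tag{8}$$

The sum in (7) runs over the members of the meson classes $a$ and $c$. The symbols $M_>$ and $M_<$ denote the larger and smaller of the two masses. $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals with squared modulus $1-M_<^2/M_>^2$.

Equations (2)–(8) are the main result. The rest of this section derives them.

**One-loop graphs.** Tree graphs are polynomial in $m_q$. One-loop graphs without an internal baryon line are such polynomials times $M^{2j}\ln M$. Neither class has a term of odd order. At one loop we therefore need only a meson line between two single-meson vertices.

The second-order Lagrangian has no single-meson vertex. After use of the equations of motion, those of third order contain either a quark mass or a field strength [14,16]. The former shift $h$, and the latter give $X$. The fourth-order meson Lagrangian shifts $M_a$ and the normalization of $\phi$, and its $L_9$ term vanishes for real photons. Mass insertions shift the baryon masses. Three sets of graphs remain: $\kappa^Q$, $\kappa^P$ and $\kappa^X$.

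For $\kappa^Q$, a gauge-covariant chiral rotation of $\psi$ turns the pseudovector coupling into the pseudoscalar one. The two-meson vertices that this generates enter only in tadpoles. We then read off the coefficient of $(p_1+p_2)^\mu$ in the two triangle graphs.

Let $z$ be the total Feynman parameter of the baryon lines, and put $m_t=tm_1+(1-t)m_2$. In both graphs the numerator is $z[m_\beta-(1-z)m_t]$. The weight is $e_a(1-z)$ for the meson current and $-e_\beta z$ for the baryon current. Hence

$$\kappa^Q_{21}=\sum_{a,\beta}\frac{g^*_{\beta2a}g_{\beta1a}}{16\pi^2}\int_0^1\!dt\int_0^\infty\!dz\,\frac{[m_\beta-(1-z)m_t]\,[e_az(1-z)-e_\beta z^2]}{zm_\beta^2+(1-z)M_a^2-z(1-z)[tm_1^2+(1-t)m_2^2]} .$$

The infinite range of $z$ selects the infrared part [15], and dimensional regularization is understood.

Set $z=\xi/m_t$, $\delta=m_\beta-m_t$ and $\Delta=\delta-M^2/2m$. The denominator becomes $\mathcal D=\xi^2+2\xi\Delta+M^2$, with corrections of relative order $p^3$. Since $e_a+e_\beta=Q$, each term of the sum is the $t$ average of

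$$\frac{h^\dagger h}{4\pi^2}\Big(1+\frac\delta m\Big)\Big[e_a(J_2+\delta J_1)-\frac Qm(J_3+\delta J_2)\Big],\qquad J_n=\int_0^\infty\frac{\xi^nd\xi}{\mathcal D}.$$

Expanding in $\Delta$ gives, apart from polynomials in $\Delta$ and $M^2$,

$$J_1=-\ell-\frac{\pi\Delta}{2M},\qquad J_2=-\frac{\pi M}2+2\Delta\ell+\frac{3\pi\Delta^2}{4M},\qquad J_3=M^2\ell+\frac{3\pi}2\Delta M .$$

This yields (3).

The polynomials are of fourth order and go into $\kappa^{\rm tree}$, with one qualification. The physical $\delta$ contains a piece of order $M^3$, which no tree-level constant can absorb. We therefore define the term $\bar\delta\,\ell_a$ in (3) by subtracting the corresponding static integral at $M_a=\lambda$. This subtraction is restored in (13) below.

For $\kappa^P$ we first take equal baryon masses. With $N=k^2-2p\cdot k$, define

$$i\!\int\!\frac{d^dk}{(2\pi)^d}\,\frac{\{1,\ k^\mu/N,\ k^\mu k^\nu/N^2\}}{k^2-M^2}=\{A_0,\ \ p^\mu A_1,\ \ p^\mu p^\nu A_2+\tfrac12g^{\mu\nu}A_1\}.$$

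The same parametrization, with $\delta=0$, gives

$$A_0=\frac{M^2\ell}{8\pi^2},\qquad m^2A_1=\frac{-M^2\ell+\pi M^3/2m}{16\pi^2},\qquad m^4A_2=\frac{J_3}{16\pi^2}.$$

For the fermion propagator $S$ we use the identity $S(p-k)\,\gamma\!\cdot\!k\,\gamma_5u=-[1+2mS(p-k)]\gamma_5u$. The vertex graph then multiplies $h^\dagger\kappa^0h$ by

$$-(A_0+4m^2A_1+4m^4A_2)=-W_a(0).$$

With $\gamma^\mu$ in place of $\sigma^{\mu\nu}$ the factor is $A_0+4m^4A_2=3W_a(0)$. By the Ward identity this fixes the wave-function renormalization.

Mass differences are needed here only to first order and in the static limit. With $k=\sqrt{\omega^2-M^2}$, a splitting $\delta$ in either baryon propagator adds

$$-\delta\int_M^\infty\frac{d\omega\,k^3}{12\pi^2\omega^3}=\frac{\delta M}{16\pi}$$

to $W_a$. This completes (4). Equation (5) is the cross term between $\sigma^ih^c$ and $X$ in the static self-energy.

**Two-loop graphs.** At order $p^5$ these contain only lowest-order vertices, so the baryon is static. We place it at the origin in a weak constant field and compute the energy to first order in $\vec B$.

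To this order the meson propagator is the free one times the Schwinger phase [17]. At the origin, $\langle\phi\phi^\dagger\rangle$ then has no term linear in $\vec B$, and $\langle\phi\,D_i\phi^\dagger\rangle$ vanishes by parity. Differentiating the phase gives the spectral function of $\langle D_i\phi_a\,(D_j\phi_a)^\dagger\rangle$:

$$\rho_{ij}(\omega)=\delta_{ij}\,\frac{k^3}{12\pi^2}-\frac i2\,e\,e_a\,\epsilon_{ijk}B_k\,\frac{k}{4\pi^2}. \tag{9}$$

There are two kinds of static vertex. The chiral connection has an even number of mesons and one time derivative. The axial vertex has an odd number of mesons and one space derivative. The four ends of two meson lines can be distributed as $4$, $2+2$, $2+1+1$, $3+1$ or $1+1+1+1$. The only other two-loop topology contains a four-meson vertex.

- A connection vertex closed on itself is odd in the loop energy and vanishes.
- A connection vertex joined to an axial vertex contains $\langle\phi\,D_i\phi^\dagger\rangle=0$.
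- Two connection vertices joined by two lines depend on neither the spin nor $\vec B$.
- The $3+1$ graphs and those with a four-meson vertex contain a tadpole that is independent of $\vec B$. They only renormalize $h$ and $M_a$.

This leaves the graphs with four axial vertices.

Let $A,A'$ be the spin-flavor matrices at the ends of one meson line, of energy $\omega$. Let $G,G'$ be those of the other line, of energy $\omega'$. Angular brackets denote contraction and integration with (9). Degenerate perturbation theory gives $H_2=-\langle AA'/\omega\rangle$ and

$$H_4=-\Big\langle\frac{AGG'A'}{\omega^2(\omega+\omega')}+\frac{AGA'G'}{\omega\omega'(\omega+\omega')}-\frac{\{AA',GG'\}}{2\omega^2\omega'}\Big\rangle .$$

The anticommutator accounts for the mass shift and normalization of the external states. For $\Sigma^0\to\Lambda$ the photon energy is of order $p^2$ and can be neglected in these graphs.

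In the first term we insert

$$\frac1{\omega^2(\omega+\omega')}=\frac1{\omega^2\omega'}-\frac1{\omega\omega'(\omega+\omega')} .$$

Symmetrizing between the two lines then gives

$$H_4=\frac12\Big\langle\frac{[A,G][G',A']}{\omega\omega'(\omega+\omega')}\Big\rangle+\Big\langle\frac{AH_2A'-\frac12\{AA',H_2\}}{\omega^2}\Big\rangle . \tag{10}$$

In the part linear in $\vec B$, one line $a$ carries the second term of (9) and the other line $c$ carries the first. From here on, $A\cdots A'$ stands for $-\frac i2e_a\epsilon_{ijk}\,\sigma^ih_a^\dagger\cdots\sigma^jh_a$, and $G\cdots G$ for $\sigma^lh^c\cdots\sigma^lh^c$. With $\rho_a=k/4\pi^2$ and $\rho_c=k^3/12\pi^2$, define

$$I_a=\int\frac{\rho_a}{\omega}=-\frac{M_a}{8\pi},\qquad S_c=\int\frac{\rho_c}{\omega}=\frac{M_c^3}{24\pi},\qquad L_a=\int\frac{\rho_a}{\omega^2},\qquad Z_c=\int\frac{\rho_c}{\omega^2},$$

$$\mathcal K_{ac}=\iint\frac{\rho_a(\omega)\,\rho_c(\omega')}{\omega\omega'(\omega+\omega')} .$$

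The one-loop moment is $I_aAA'$ and the one-loop mass shift is $\Sigma=-S_cGG$. Writing $H=-e\,\vec\mu\cdot\vec B$, Eq. (10) gives the two-loop moment

$$\mu^{(2)}=-\mathcal K_{ac}[A,G][G,A']-L_a\big(A\Sigma A'-\tfrac12\{AA',\Sigma\}\big)-\tfrac12I_aZ_c\,[G,[G,AA']] . \tag{11}$$

Two operator identities follow by multiplying out:

$$\begin{aligned}&[G,[G,AA']]=[G,[G,A]]A'+A[G,[G,A']]-2[A,G][G,A'],\\&AGGA'-\tfrac12\{AA',GG\}=[A,G][G,A']-\{G,Y\},\end{aligned}\tag{12}$$

where $Y=\tfrac12\{AA',G\}-AGA'$.

Let $L_\lambda$ be $L_a$ at $M_a=\lambda$. Let $\delta A=-\frac12Z_c[G,[G,A]]$, which is the one-loop vertex and wave-function correction to the coupling. Then (11) becomes

$$\begin{aligned}\mu^{(2)}={}&I_a(\delta A\,A'+A\,\delta A')-(L_a-L_\lambda)\big(A\Sigma A'-\tfrac12\{AA',\Sigma\}\big)\\&-L_\lambda S_c\{G,Y\}-(\mathcal K_{ac}-I_aZ_c-L_\lambda S_c)\,[A,G][G,A'] .\end{aligned}\tag{13}$$

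The first term completes the physical couplings in (3). The second completes the physical masses in the subtracted term $\bar\delta\,\ell_a$, because $L_a-L_\lambda=-\ell_a/4\pi^2$.

Summed over $a$, the operator $Y$ is SU(3) covariant and independent of the masses. The third term is therefore absorbed into $X$, which runs according to

$$\lambda\frac{dX}{d\lambda}=\frac{Y}{4\pi^2}. \tag{14}$$

Only the last term of (13) is left, and its operator structure is (7). No spin algebra was used in reaching (13), so it holds in any dimension and for any spin.

**The loop function.** We use the representations

$$\frac1{\omega+\omega'}=\frac2\pi\int_0^\infty\frac{\nu^2d\nu}{(\omega^2+\nu^2)(\omega'^2+\nu^2)},\qquad\frac1\omega=\frac2\pi\int_0^\infty\frac{d\nu}{\omega^2+\nu^2}.$$

Put $w_a=\sqrt{M_a^2+\nu^2}$, and regard $I$ and $S$ as functions of the mass. Partial fractions give

$$\int\frac{\rho_a}{\omega(\omega^2+\nu^2)}=\frac{I(M_a)-I(w_a)}{\nu^2},$$

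and likewise for $\rho_c$ and $S$. The cross terms cancel in the combination

$$\mathcal K_{ac}-I_aZ_c-L_aS_c=\frac2\pi\int_0^\infty\frac{d\nu}{\nu^2}\big[I(w_a)S(w_c)-I_aS_c\big]=-\frac{\mathcal E}{96\pi^3},$$

$$\mathcal E={\rm f.p.}\!\int_0^\infty\frac{d\nu}{\nu^2}\big(w_aw_c^3-M_aM_c^3\big). \tag{15}$$

At large $\nu$ the integrand has only even powers. Dimensional regularization therefore produces no pole and returns the finite part (f.p.). Adding $(L_a-L_\lambda)S_c$ gives (6).

Now let $R_n={\rm f.p.}\int_0^\infty\nu^{2n}d\nu/(w_aw_c)$. Integrating (15) by parts, and integrating the total derivative of $\nu w_aw_c$, we obtain

$$\mathcal E=4R_2+(3M_a^2+5M_c^2)R_1+M_c^2(3M_a^2+M_c^2)R_0,$$

$$0=3R_2+2(M_a^2+M_c^2)R_1+M_a^2M_c^2R_0 .$$

The derivative of $\nu w_>/w_<$ gives $R_1=-M_<^2\int d\nu\,w_>/w_<^3$. The substitution $\nu=M_<\tan\theta$ then yields $R_0=\mathbf K/M_>$ and $R_1=-M_>\mathbf E$. Eliminating $R_2$ proves (8).

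The function $\mathcal E$ vanishes for equal masses, so it is absent in the two-flavor theory. It also satisfies $\mathcal E(M,0)=-M^3/3$. As $M_a\to0$ its logarithm cancels that of $M_c^3\ell_a$, and $f_{ac}$ stays finite.

**Checks.** Three parts of the result can be compared with published work.

1. For the nucleon with pions only, put $r=M_\pi/m$. In units of $g_{\pi NN}^2/16\pi^2$, Eq. (3) contributes $-2\pi r-10r^2\ln r+21\pi r^3/4$ to $F_2^p(0)$ and $2\pi r+4r^2\ln r-3\pi r^3/4$ to $F_2^n(0)$. These are the nonanalytic terms in Eq. (54) of Ref. [18].
2. The combination $M^2\ell-\pi M^3/2m$ in $W_a(0)$ also follows by expanding Eqs. (12) and (13) of Ref. [6].
3. For the nucleon, $Y^{k,lc}=-(g_A^3/4F_\phi^3)\,\epsilon^{klm}\epsilon^{3cd}\sigma^m\tau^d$. Equation (14) then reproduces the beta functions $\beta_9=\beta_{10}=0$ and $\beta_{22}=-g_A^3$ of Ref. [16]. This tests the two-loop logarithm against an independent renormalization of the Lagrangian.

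## 3 Physical applications

**The octet.** For spin 1/2 the Pauli algebra reduces (7) to

$$T_{ac}=\sum e_a\big(3g_a^\dagger g^cg^cg_a+g_a^\dagger g^cg_ag^c+g^cg_a^\dagger g^cg_a-g^cg_a^\dagger g_ag^c\big). \tag{16}$$

Define $\eta_N=(x-2y)/2\sqrt3$, $\eta_\Xi=(y-2x)/2\sqrt3$ and $\eta_\Sigma=D/\sqrt3$. From (1), the absorption matrices $g_a^\dagger$ act as follows:

- $\pi^+$: $n\to\frac x{\sqrt2}p$, $\ \Xi^-\to\frac y{\sqrt2}\Xi^0$, $\ \Sigma^-\to F\Sigma^0+\eta_\Sigma\Lambda$, $\ \Sigma^0\to-F\Sigma^+$, $\ \Lambda\to\eta_\Sigma\Sigma^+$.
- $K^+$: $\Xi^-\to\frac x2\Sigma^0+\eta_N\Lambda$, $\ \Xi^0\to\frac x{\sqrt2}\Sigma^+$, $\ \Sigma^-\to\frac y{\sqrt2}n$, $\ \Sigma^0\to\frac y2p$, $\ \Lambda\to\eta_\Xi p$.
- $K^0$: $\Xi^0\to-\frac x2\Sigma^0+\eta_N\Lambda$, $\ \Xi^-\to\frac x{\sqrt2}\Sigma^-$, $\ \Sigma^+\to\frac y{\sqrt2}p$, $\ \Sigma^0\to-\frac y2n$, $\ \Lambda\to\eta_\Xi n$.

The antiparticles are absorbed by the transposed matrices. The matrix $g^3$ has entries $\pm x/2$ for $p,n$, $\pm y/2$ for $\Xi^-,\Xi^0$, $\pm F$ for $\Sigma^\pm$, and $\eta_\Sigma$ between $\Sigma^0$ and $\Lambda$. The matrix $g^8$ is diagonal, with entries $\eta_N,\eta_\Xi,\eta_\Sigma,-\eta_\Sigma$ for $N,\Xi,\Sigma,\Lambda$.

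For example, the proton has $T_{\pi\eta}=(x^2/2)(3+1+1-1)\eta_N^2$. The full matrix products are given in Table 1.

**Table 1.** Two-loop coefficients $T_{ac}$ for the octet. The entry $[v_0,\dots,v_4]$ means $\sum_jv_jx^{4-j}y^j/72$. The entry $(v,v')$ means $DF\,[v(x^2+y^2)+v'xy]/12$. The last column is $\sqrt3$ times the transition coefficient.

| $ac$ | $p$ | $n$ | $\Sigma^+$ | $\Lambda$ | $\Lambda\Sigma^0$ |
|---|---|---|---|---|---|
| $\pi\pi$ | [72, 0, 0, 0, 0] | $-T(p)$ | [34, −104, 228, −104, 34] | 0 | (40, −64) |
| $\pi K$ | [36, −48, 96, −24, −6] | $-T(p)$ | [42, −72, 24, −72, 42] | 0 | (36, 0) |
| $\pi\eta$ | [12, −48, 48, 0, 0] | $-T(p)$ | [6, 0, −12, 0, 6] | 0 | (8, 16) |
| $K\pi$ | [12, 0, 0, −60, 36] | [−12, 0, 72, −120, 63] | [−9, 0, 96, −24, 6] | (−39, 48) | (1, 68) |
| $KK$ | [70, −200, 252, −128, 52] | [6, −24, 60, 0, 72] | [108, −48, 36, 0, −12] | (−8, −16) | (28, −64) |
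| $K\eta$ | [0, 24, −12, 12, −6] | [0, 0, 12, 24, −15] | [21, −48, 12, 0, 0] | (5, −8) | (13, −28) |

The coefficients for $\Xi^-$, $\Xi^0$ and $\Sigma^-$ follow from those for $p$, $n$ and $\Sigma^+$, respectively, by exchanging $x\leftrightarrow y$ and reversing the sign. The $\Sigma^0$ coefficient is the mean of $\Sigma^+$ and $\Sigma^-$.

The column sums must obey the Coleman–Glashow relations, and they do. Both $p$ and $\Sigma^+$ give $[202,-272,384,-200,76]$, and the sums satisfy $T(n)=2T(\Lambda)=-2T(\Lambda\Sigma^0)/\sqrt3$.

**The Okubo relation.** First-order SU(3) breaking implies the vanishing of [12]

$$\Omega=6\mu_\Lambda+\mu_{\Sigma^+}+\mu_{\Sigma^-}-4\sqrt3\,\mu_{\Lambda\Sigma^0}-4(\mu_n+\mu_{\Xi^0}).$$

Its violation at one loop was studied in Ref. [19]. Table 1 gives the two-loop term

$$\begin{aligned}\Omega^{2L}=\frac{DF}{6\pi^3F_\phi^4}\Big\{&D^2\big[\tfrac53f_{\pi\pi}-\tfrac23f_{\pi K}-f_{\pi\eta}-2f_{K\pi}+2f_{KK}\big]\\+{}&F^2\big[f_{\pi\eta}-f_{\pi\pi}+f_{K\pi}-f_{K\eta}\big]\Big\}.\end{aligned}\tag{17}$$

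The new counterterms enter $\Omega$ through one constant only. To see this, decompose $M_c^3$ in (5) into its singlet, octet and 27-plet parts. The first two have the form of first-order breaking and cancel in $\Omega$. The third is proportional to

$$M_\pi^3+3M_\eta^3-4M_K^3 .$$

The $\lambda$ dependence of (17) is proportional to this same combination, which is a further check of Table 1.

For $M_\pi,M_K,M_\eta=0.138,\,0.496,\,0.548$ GeV the combination is only $0.008$ GeV$^3$, while $4M_K^3=0.49$ GeV$^3$. Hence $\Omega^{2L}$ is almost scale independent. At $\lambda=1$ GeV, Eq. (8) gives

$$(f_{\pi\pi},f_{\pi K},f_{\pi\eta},f_{K\pi},f_{KK},f_{K\eta})=-(5.2,\ 182.3,\ 233.3,\ 25.5,\ 85.6,\ 115.3)\times10^{-3}\ {\rm GeV}^3 .$$

With $D=0.80$, $F=0.46$ and $F_\phi=0.108$ GeV [6] we find

$$\Omega^{2L}=3.1\ \mu_N ,$$

and halving $\lambda$ changes this by $0.03\,\mu_N$.

The data quoted in Ref. [3], with $\mu_{\Lambda\Sigma^0}>0$, give $\Omega=(-0.9\pm0.6)\,\mu_N$. The two-loop term alone would lower the value of $\mu_{\Lambda\Sigma^0}$ inferred from the other moments by $0.45\,\mu_N$, more than five times the experimental error. It is only one part of $\Omega$, since (3) and (4) also contribute. The observed accuracy of the relation thus requires cancellations, either within (2) or with higher orders.

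**Quarks and three-quark states.** For the quark triplet, (2) extends the chiral Pauli form factor at zero momentum transfer of Ref. [3], $f_P^q(0)=2m\kappa_q$, to order $p^5$. The coefficients from (16) are in Table 2. Their column sums are $23/4$ times the quark charges, as SU(3) requires.

In a baryon a meson can also be exchanged between different quarks. Such terms are known to be needed for the leading nonanalytic behavior [20]. Equation (13) determines them at two loops.

We take the degenerate SU(6) ground-state multiplet and replace $\sigma^ig^a$ in (7) by $g\sum_q\sigma_q^i\lambda_q^a/2$. A commutator of one-body operators is again a one-body operator. The two-loop remainder is therefore at most two-body, although the individual graphs can involve all three quarks. A similar cancellation for the masses was noted in Ref. [21].

With $s^a=\lambda^a/2$, the two-body part for an ordered pair of quarks is $g^4\sum e_a$ times

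$$\sigma'^k\,[s_a^\dagger,s^c]\otimes\{s^c,s_a\}+\sigma^k\,\{s_a^\dagger,s^c\}\otimes[s^c,s_a]-\tfrac i2(\vec\sigma\times\vec\sigma')^k\,\{s_a^\dagger,s^c\}\otimes\{s^c,s_a\}.$$

For $u$ and $d$ quarks only three classes survive. In terms of $P=-\frac18(\vec\sigma\times\vec\sigma')^k(\vec\tau\times\vec\tau')^3$ they are

$$\pi\pi:\ \tfrac12(\sigma^k\tau'^3+\sigma'^k\tau^3),\qquad \pi\eta:\ \tfrac13P,\qquad KK:\ \tfrac12P+\tfrac18(\sigma+\sigma')^k(1+\vec\tau\cdot\vec\tau'+\tau^3+\tau'^3).$$

Let $O=\sum_q\sigma_q^k\tau_q^3$, and let $J$ and $I$ be the total spin and isospin. On symmetric states $P=\frac18(\sigma-\sigma')^k(\tau-\tau')^3$, and the sums over ordered pairs are

$$\sum\sigma^k\tau'^3=4J^kI^3-O,\qquad\sum P=\tfrac34O-J^kI^3,\qquad\sum(\sigma+\sigma')^k(\tau+\tau')^3=2O+8J^kI^3 .$$

Neither $J^kI^3$ nor an isoscalar operator connects $N$ and $\Delta$. The remaining multiples of $O$ give the last two columns of Table 2.

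**Table 2.** Two-loop coefficients $T_{ac}/g^4$ for constituent quarks and for the $p\to\Delta^+$ magnetic transition. The last two columns multiply $\langle\Delta^+|O|p\rangle=4\sqrt2/3$, taken at $J_z=1/2$.

| $ac$ | $u$ | $d$ | $s$ | $N\Delta$, one-body | $N\Delta$, total |
|---|---|---|---|---|---|
| $\pi\pi$ | 1 | −1 | 0 | 1 | 0 |
| $\pi K$ | 3/4 | −3/4 | 0 | 3/4 | 3/4 |
| $\pi\eta$ | 1/6 | −1/6 | 0 | 1/6 | 5/12 |
| $K\pi$ | −1/8 | −1/4 | −9/8 | 1/16 | 1/16 |
| $KK$ | 7/4 | 1/4 | −1 | 3/4 | 11/8 |
| $K\eta$ | 7/24 | 0 | 5/24 | 7/48 | 7/48 |

The complete two-pion operator is $4g^4J^kI^3$. In the $N\to\Delta$ transition, exchange thus cancels the one-body two-pion term exactly. In the nucleon it reduces that term by the factor $3/5$. The corresponding one-body factorization would miss both effects.

## 4 Summary

We have carried the meson-cloud dressing of light-baryon magnetic moments from order $p^4$ to order $p^5$. The findings are as follows.

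- Equations (2)–(8) give the complete term of order $m_q^{3/2}$ for all octet moments, the $\Sigma^0\to\Lambda$ transition and the constituent quarks. They include unequal meson masses, baryon mass splittings and recoil.

- The two-loop remainder factorizes into a product of commutators of axial matrices, listed in Tables 1 and 2, and one elliptic function of the meson masses.

- Its contribution to the Okubo combination is about $3\,\mu_N$ and is nearly scale independent. The new counterterms enter that combination through a single constant with a small coefficient.

- For three-quark states the two-loop remainder consists of one- and two-body operators only. The two-body part is as large as the one-body part and cannot be omitted.

We have not attempted a new fit, which would require the constants $X_{1,2}$ and the SU(3) breaking of the meson–baryon couplings. For $N\to\Delta$ we have obtained only the two-loop M1 term in the degenerate limit. The ratios $E2/M1$ and $C2/M1$ are not treated here.
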